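\documentclass[a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{sectsty}
\sectionfont{\normalsize}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{block}[thm]{}
\newtheorem{notconv}[thm]{Notation and conventions}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\set}[2]{\left\{ #1 \,\middle\vert\, #2 \right\}}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\step}[2]{\par\medskip\noindent(#1) \emph{#2}}

\begin{document}

\begin{center}
{\bf\large A short proof of the plumbing algorithm for the boundary\\
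of the Milnor fiber of $f(x,y)+zg(x,y)$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $f,g$ be coprime holomorphic germs vanishing at the origin of $\C^2$,
reduced or not. Sigur\dh sson showed how a resolution graph of $fg$ determines
a plumbing graph for the boundary of the Milnor fiber of $f+zg$. We give a
short proof of this theorem, independent of his description of the Milnor
fiber. We cut the boundary along two level sets of $|f/g|$. One vector field
identifies the two outer parts, and a circle action identifies the middle one.
\end{abstract}

\section{Introduction}

The Milnor fiber of a reduced germ on $(\C^3,0)$ is bounded by a plumbed
manifold, whether or not the singularity is isolated. This theorem of Michel
and Pichon \cite{MP} and of N\'emethi and Szil\'ard \cite{NS} has been extended
by Fern\'andez de Bobadilla and Menegon Neto \cite{BM} and by Curmi
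\cite{Curmi}. The general algorithms of \cite{NS,Curmi} start from a resolution
in dimension three. More direct ones are available for special classes, such as
Newton nondegenerate germs \cite{CurmiN} and images of finitely determined maps
\cite{NP}.

For the germs
\[
  \Phi(x,y,z)=f(x,y)+zg(x,y),
\]
Sigur\dh sson \cite{Sig17} found an algorithm which needs only a resolution of
the plane curve $fg=0$. His proof has two stages. In \cite{Sig16}, local
Morse--Bott arguments and handle attachments identify the Milnor fiber with a
manifold assembled from tubular neighbourhoods and twisted along disks. In
\cite{Sig17}, the boundary of this manifold is divided into five kinds of
parts, and a system of multiplicities and dual multiplicities is used to find
the nontrivial Euler numbers.

We prove the same theorem directly from the equation. We represent the Milnor
fiber by $\Phi=\epsilon$, $|g|\leq\delta$, $|z|\leq\rho$, and divide its
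boundary according to the size of $\tau=|f|/(\rho|g|)$.
\begin{itemize}
\item The part $\tau\geq2$ is $\Sigma\times S^1$, where $\Sigma$ is a piece of
the Milnor fiber of $f$.
\item The part $\tau\leq1/2$ consists of two oppositely oriented copies of a
piece $Y$ of the tube $|g|=\delta$.
\item In between, $f$ and $g$ are simultaneously monomials, and each component
is a circle bundle over a planar surface.
\end{itemize}

Several ingredients are borrowed. Solving $\Phi=\epsilon$ for $z$, fibering one
part of the Milnor fiber by $z$, and excluding critical points of $|z|$ on
another part are ideas of \cite{Sig16}. The surface $\Sigma$ is analysed as in
A'Campo \cite{AC} and N\'emethi \cite{Nem}, and representatives are compared by
Milnor's method \cite{Mil}. Dividing a resolution graph by the ratio of the
multiplicities of two functions is familiar from the study of Hironaka
quotients, see \cite{MM}.

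The simplification comes from the position of the cuts. Those of
\cite{Sig16,Sig17} follow the boundaries of tubular neighbourhoods, and the
transitions at a branch of $f$, at a branch of $g$ and between two exceptional
curves are studied separately. Our cuts and our representative are defined in
terms of $f$, $g$ and $z$ alone. The three transitions then become a single
one, described by a disk with two round holes in the plane of values of $f$.
No twisting, Morse theory or multiplicity system is needed, and no result of
\cite{Sig16,Sig17} is used.

Section \ref{s:fiber} provides the representative and the vector field.
Sections \ref{s:plumbing} and \ref{s:cf} recall classical facts on plumbing and
continued fractions. The theorem is stated in section \ref{s:constr},
illustrated in section \ref{s:examples} and proved in section \ref{s:proofs}.

\begin{notconv}
(i) The germs $f,g\in\C\{x,y\}$ vanish at the origin and have no common factor.
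The Milnor fiber of $\Phi$ is $F_\Phi=\Phi^{-1}(\epsilon)\cap B$, where
$B\subset\C^3$ is a small closed ball around the origin and $\epsilon>0$ is
small with respect to $B$. The closed disk of radius $r$ in $\C$ is
$\overline D_r$, and its boundary is $S^1_r$.

(ii) Boundaries are oriented with the outward normal first, and bundles with
the base first. Homology has integer coefficients, and an oriented curve also
denotes its class. We compare $3$-manifolds by orientation preserving
homeomorphisms. This gives the same classification as diffeomorphisms
\cite{Mun}, so corners need not be rounded.

(iii) The real tangent spaces of a complex manifold are regarded as complex
vector spaces. For a vector field $\xi$ and a function $h$, we write
$\xi h=dh(\xi)$.
\end{notconv}

\section{The Milnor fiber}\label{s:fiber}

\begin{definition}\label{def:Gamma}
Let $\phi:V\to\C^2$ be a nonempty sequence of point blow-ups over the origin
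such that the total transform of $fg=0$ has normal crossings. Set
$E=\phi^{-1}(0)$, and write $f,g$ also for the pullbacks to $V$. The dual graph
$\Gamma$ of the total transform $\bigcup_{v\in\V}E_v$ is a tree with vertex set
$\V=\W\amalg\A_f\amalg\A_g$. For $w\in\W$, the curve $E_w\subset E$ is rational,
with selfintersection number $-b_w$. The \emph{arrowheads} in $\A_f$ and $\A_g$
correspond to the branches of $f$ and $g$. Let $m_v$ and $l_v$ be the orders of
$f$ and $g$ along $E_v$. We divide all vertices, including the arrowheads, into
\[
  \V_1=\set{v\in\V}{m_v\leq l_v}\supset\A_g,\qquad
  \V_2=\set{v\in\V}{m_v>l_v}\supset\A_f,
\]
and set $\W_i=\W\cap\V_i$. A \emph{cut edge} is an edge $e$ joining a vertex
$v=v_e\in\V_1$ to a vertex $w=w_e\in\V_2$. For such an edge, $l_v>0$ and
$m_w>0$, and we set
\[
  m_e=\gcd(m_v,m_w),\qquad \Delta_e=m_wl_v-m_vl_w .
\]
Note that $\Delta_e>0$, since $m_wl_v>l_wl_v\geq l_wm_v$.
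\end{definition}

\begin{lemma}\label{lem:rep}
Let $\rho,\delta>0$ be small, and let $\epsilon>0$ be small with respect to
them. Then $\partial F_\Phi$ is homeomorphic, as an oriented manifold, to the
boundary $M$ of
\[
  F=\set{q\in B}{\Phi=\epsilon,\ |g|\leq\delta,\ |z|\leq\rho},
\]
that is, to the subset of $F$ on which $|g|=\delta$ or $|z|=\rho$.
\end{lemma}

\begin{proof}
Let $X=\Phi^{-1}(0)\cap B$ and let $L$ be the $z$-axis. We divide
$X\setminus\{0\}$ into two strata, its part on $L$ and $X\setminus L$. The
latter is smooth, as $\partial_z\Phi=g\neq0$ there. For $B$ small, Thom's
condition holds: if points $q_n\notin X$ tend to $q\in X\setminus\{0\}$ and the
planes $\ker d\Phi(q_n)$ converge, then the limit contains the tangent space at
$q$ to the stratum. This is clear on $X\setminus L$. On $L$ it holds because
every hypersurface has an analytic stratification with this property
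\cite[Th\'eor\`eme 1.2.1]{HL}, and a punctured neighbourhood of $0$ in $L$ lies
in one stratum of it.

Call a vector at $q$ \emph{outward} if each of the functions $\|q\|^2$,
$|g|^2$, $|z|^2$ which is nonzero at $q$ has positive derivative along it. For
$B$ small, every $q\in X\setminus\{0\}$ has an outward vector tangent to its
stratum. On $L$, take the radial vector. In $X\setminus L$, the points with no
such vector form a semianalytic set, by Tarski--Seidenberg applied to the
values and derivatives of the functions involved. If this set accumulated at
$0$, it would contain $\gamma(t)$, $t>0$, for a real analytic arc with
$\gamma(0)=0$, by the curve selection lemma \cite{Loj}. Along $\gamma$, each of
the three functions vanishes identically or has positive derivative for small
$t>0$. So $\gamma'(t)$ would be outward, a contradiction.

Set $\nu=\max(|g|/\delta,|z|/\rho)$. Since $X\cap\{g=z=0\}=\{0\}$, we have
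$\nu>1$ on $\partial F_\Phi$. Let $R=F_\Phi\cap\{\nu\geq1\}$. For small
$\epsilon$, every point of $R$ has a vector tangent to $\Phi^{-1}(\epsilon)$
along which $\|q\|$ has positive derivative, as does $|g|$ if $|g|=\delta$, and
$|z|$ if $|z|=\rho$. Otherwise, a sequence of counterexamples with
$\epsilon\to0$ would accumulate at a point of $X\setminus\{0\}$, and Thom's
condition would approximate the outward vector there by vectors of the required
kind. The requirements are open and convex, so a partition of unity gives a
vector field satisfying them. Each of its trajectories in $R$ runs from $M$ to
$\partial F_\Phi$ and meets each once. Thus $R\cong M\times[0,1]$.
\end{proof}

\begin{block}\label{block:chart}
Let $e$ be a cut edge, $v=v_e$ and $w=w_e$. Choose coordinates at
$E_v\cap E_w$ with $E_v=\{u_1=0\}$ and $E_w=\{u_2=0\}$. Then $f$ and $g$ are
monomials times units. Since $\Delta_e\neq0$, a substitution
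$u_j\mapsto u_j\exp(h_j)$ absorbs both units, so that
\[
  f=u_1^{m_v}u_2^{m_w},\qquad g=u_1^{l_v}u_2^{l_w},
\]
and therefore
\begin{equation}\label{eq:inverse}
  u_1^{\Delta_e}=g^{m_w}/f^{l_w},\qquad u_2^{\Delta_e}=f^{l_v}/g^{m_v}.
\end{equation}
Fix small, disjoint closed bidisks $Q_e$ in these coordinates. On $Q_e$, the
vector field
\[
  \xi_e=\frac{m_w-l_w}{\Delta_e}\,u_1\partial_{u_1}
       +\frac{l_v-m_v}{\Delta_e}\,u_2\partial_{u_2}
\]
satisfies $\xi_ef=f$ and $\xi_eg=g$. Removing the interiors of the $Q_e$ from
$E$ leaves two disjoint compact sets $K_1,K_2$, where $K_i$ meets only curves
indexed by $\V_i$.

Let $U$ be the punctured neighbourhood of $0\in\C^2$ given by
$|f|\leq2\rho\delta$ and $|g|\leq\delta$, seen also as a subset of
$V\setminus E$. The function $\tau=|f|/(\rho|g|):U\to[0,\infty]$ divides it into
\[
  U_1=\{\tau\geq2\},\qquad U_0=\{1/2\leq\tau\leq2\},\qquad U_2=\{\tau\leq1/2\}.
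\]
\end{block}

\begin{lemma}\label{lem:field}
Let $0<\delta\ll\rho\ll1$.
\begin{enumerate}[\rm(i)]
\item We have $\tau>2$ near $K_1$ and $\tau<1/2$ near $K_2$, on neighbourhoods
independent of $\delta$. For each cut edge $e$, the set
\[
  U_e=\set{(u_1,u_2)\in(\C^*)^2}{1/2\leq\tau\leq2,\ |g|\leq\delta}
\]
lies in the interior of $Q_e$, and $U_0=\coprod_eU_e$.
\item There is a smooth vector field $\xi$ on $U$ which equals $\xi_e$ on $U_e$
and satisfies
\[
  \xi f=f,\quad \rho|\xi g|<|f|\quad\text{on }U_1,\qquad\quad
  \xi g=g,\quad |\xi f|<\rho|g|\quad\text{on }U_2.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
At $p\in K_1$, the function $g/f$ is holomorphic. Take a chart centered at $p$
in which $f$ is a monomial, and let $\xi_p$ be the constant multiple of the
Euler field with $\xi_pf=f$. Then $(\xi_pg)/f=g/f+\xi_p(g/f)$ is holomorphic
too. Cover $K_1$ by finitely many such charts on which both functions are
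bounded. For small $\rho$, we have $\tau>2$ and $\rho|(\xi_pg)/f|<1$ on them.

At $p\in K_2$, do the same with $f$ and $g$ exchanged. Now $f/g$ and
$(\xi_pf)/g=f/g+\xi_p(f/g)$ both vanish at $p$. So, $\rho$ being fixed, we can
cover $K_2$ by charts on which $\tau<1/2$, $\xi_pg=g$ and $|(\xi_pf)/g|<\rho$.

These charts and the interiors of the $Q_e$ cover $E$, and hence cover $U$ for
small $\delta$. The charts of the first kind miss $U_0\cup U_2$, and those of
the second kind miss $U_0\cup U_1$. The conditions in (ii) are convex and hold
for $\xi_e$ on $Q_e\cap U$, so a partition of unity glues the $\xi_p$ and
$\xi_e$ to the required field. We also see that $U_0\subset\bigcup_eQ_e$.
Finally, on $U_e$, \eqref{eq:inverse} gives
\[
  |u_1|^{\Delta_e}\leq(2/\rho)^{l_w}\delta^{m_w-l_w},\qquad
  |u_2|^{\Delta_e}\leq(2\rho)^{l_v}\delta^{l_v-m_v},
\]
and both bounds are small for $\delta\ll\rho\ll1$.
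\end{proof}

\section{Plumbed 3-manifolds}\label{s:plumbing}

\begin{block}\label{block:plumbing}
A \emph{plumbing graph} has a genus $g_v$ and an Euler number $\mathrm{eu}_v$ at
each vertex, and a sign on each edge. A closed oriented $3$-manifold is
\emph{plumbed} with this graph if disjoint tori, one for each edge, cut it into
pieces $M_v$, one for each vertex, with the following properties. Each $M_v$ is
a circle bundle, with oriented fiber $C_v$, over a connected oriented surface
of genus $g_v$. On the torus of an edge of sign $\sigma$ joining $v$ and $w$,
oriented as part of $\partial M_v$, the intersection number $C_v\cdot C_w$ is
$\sigma$. Finally, summing over the edges at $v$,
\begin{equation}\label{eq:euler}
  \mathrm{eu}_v\,C_v+\sum\sigma\,C_w=0\quad\text{in }H_1(M_v).
\end{equation}
This restates the usual construction \cite{Neu}. There, $M_v$ is a bundle with
Euler number $\mathrm{eu}_v$ from which neighbourhoods of some fibers are
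removed, the meridians of these fibers are glued to the curves $\sigma C_w$,
and \eqref{eq:euler} is the relation between the meridians. If
$\partial M_v\neq\emptyset$, then $C_v$ has infinite order, so \eqref{eq:euler}
determines $\mathrm{eu}_v$.
\end{block}

\begin{block}\label{block:tube}
We use the classical description of the tube around a normal crossing divisor
\cite{Mum,AC}. Let $h$ be $f$ or $g$, with order $n_v$ along $E_v$. Around each
double point of $\{h=0\}\subset V$, take a small bidisk on which $h$ is a
monomial, using $Q_e$ at a cut edge. For $w\in\W$, let $E_w^\circ$ be the part
of $E_w$ outside these bidisks. For small $c>0$, the tube $\{|h|=c\}$ consists,
near $E$, of the following parts.
\begin{itemize}
\item A circle bundle $N_w$ over each $E_w^\circ$. Its fibers are meridians
$\mu_w$ of $E_w$, and $h$ restricts on each to an $n_w$-fold covering of
$S^1_c$.
\item A thickened torus $S^1\times S^1\times[0,1]$ in each bidisk, whose
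coordinate circles are the meridians of the two curves.
\end{itemize}
Orient the tube as the boundary of $\{|h|\leq c\}$. The boundary tori of $N_w$
correspond to the neighbours $v$ of $w$ with $n_v>0$, and for these
\begin{equation}\label{eq:tube}
  \mu_w\cdot\mu_v=1\ \text{ on }\partial N_w,\qquad
  -b_w\mu_w+\sum_v\mu_v=0\ \text{ in }H_1(N_w).
\end{equation}
\end{block}

\section{Negative continued fractions}\label{s:cf}

Let $\alpha>0$ and $\beta\geq0$ be coprime integers. If $\beta>0$, there is a
unique expansion
\[
  \alpha/\beta=[k_1,\ldots,k_s]=k_1-1/[k_2,\ldots,k_s]
\]
with integers $k_1\geq1$ and $k_2,\ldots,k_s\geq2$. To $1/0$ we assign the
empty expansion, $s=0$. The following fact is standard.

\begin{lemma}\label{lem:cf}
Let $C_0,C_1$ be homology classes on an oriented torus with $C_0\cdot C_1=1$,
and set $C_{i+1}=k_iC_i-C_{i-1}$ for $1\leq i\leq s$. Then $C_i\cdot C_{i+1}=1$
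for all $i$, and $C_{s+1}=\alpha C_1-\beta C_0$.
\end{lemma}

\begin{proof}
We have $C_i\cdot C_{i+1}=C_{i-1}\cdot C_i$. The second claim is trivial for
$s=0$. For $s>0$ we have $[k_2,\ldots,k_s]=\beta/(k_1\beta-\alpha)$, and
induction gives
$C_{s+1}=\beta C_2-(k_1\beta-\alpha)C_1=\alpha C_1-\beta C_0$.
\end{proof}

\section{Construction}\label{s:constr}

\begin{definition}\label{def:G}
The plumbing graph $G$ consists of the following vertices and edges. The genus
is zero unless specified.
\begin{enumerate}[(i)]
\item Let $\Gamma'$ be a connected component of the subgraph of $\Gamma$
spanned by $\V_1$, and let $\hat\E(\Gamma')$ be the set of cut edges with
$v_e\in\Gamma'$. Let $d_{\Gamma'}$ be the greatest common divisor of the $m_v$
for $v$ in or adjacent to $\Gamma'$. Then $G$ has $d_{\Gamma'}$ vertices
$v_{\Gamma',j}$, each with Euler number
\[
  -b_{\Gamma'}=-\frac1{d_{\Gamma'}}\sum_{e\in\hat\E(\Gamma')}\Delta_e
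\]
and genus $g_{\Gamma'}$. If $\Gamma'$ is a single arrowhead, then
$g_{\Gamma'}=0$. Otherwise,
\[
  d_{\Gamma'}(2-2g_{\Gamma'})
   =\sum_{v\in\Gamma'\cap\W}m_v(2-\hat\delta_v)+\sum_{e\in\hat\E(\Gamma')}m_e,
\]
where $\hat\delta_v$ is the number of neighbours of $v$ not in $\A_g$.

\item Each $w\in\W_2$ gives two vertices $v_{w,\pm}$ with Euler numbers
$\mp b_w$. If $w,w'\in\W_2$ are adjacent, an edge of sign $\pm$ joins
$v_{w,\pm}$ and $v_{w',\pm}$.

\item Let $e\in\hat\E(\Gamma')$ be a cut edge and write
$m_{w_e}/m_{v_e}=[k_1,\ldots,k_s]$, with $s=0$ if $m_{v_e}=0$. It gives a
vertex $v_{e,0}$ with Euler number $0$, vertices $v_{e,i,\pm}$ with Euler
numbers $\mp k_i$, and two paths
\[
  v_{w_e,\pm},\ v_{e,1,\pm},\ \ldots,\ v_{e,s,\pm},\ v_{e,0},
\]
whose first vertex is omitted if $w_e$ is an arrowhead. The last edge of each
path is positive, and the others have sign $\pm$. Moreover, $v_{e,0}$ is joined
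to each $v_{\Gamma',j}$ by $m_e/d_{\Gamma'}$ negative edges.
\end{enumerate}
\end{definition}

\begin{thm}[Sigur\dh sson {\cite[Theorem 6.3]{Sig17}}]\label{thm:main}
For any $f,g\in\C\{x,y\}$ vanishing at the origin and without common factor,
and any resolution $\phi$ as in definition \ref{def:Gamma}, the oriented
manifold $\partial F_\Phi$ is plumbed with graph $G$.
\end{thm}

\begin{rem}
The graph $G$ is that of \cite[Definitions 6.1, 6.2]{Sig17}, with the cases
merged. There, item (iii) appears three times: in $G_{f,1}$ when $w_e\in\A_f$,
in $G_{\mathrm b}$ when $v_e,w_e\in\W$, and in $G_{g,2}$ when $v_e\in\A_g$. In
the last case $\Gamma'=\{v_e\}$, and (i) gives the remaining $m_{w_e}$ vertices
of $G_{g,2}$ for this arrowhead, with Euler number $-l_{v_e}$. The other
components in (i) give $G_1$, and (ii) gives $G_2$. The edges in (ii) are not
listed in those definitions, but appear in the examples and the proof of
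\cite{Sig17}.
\end{rem}

\section{Examples}\label{s:examples}

In both examples one blow-up suffices. Thus $\W=\{w\}$ and $b_w=1$, and there
is one cut edge $e$.

\begin{example}
Let $\Phi=x^n+zy$ with $n\geq2$. Then $w\in\W_2$ and $v_e\in\A_g$, and we have
$s=0$ and $m_e=\Delta_e=d_{\Gamma'}=n$. The graph $G$ is a star with center
$v_{e,0}$. It has $n+1$ leaves with Euler number $-1$ and one with Euler number
$1$. Blowing these down \cite{Neu} leaves one vertex with Euler number $n$,
which represents the link of the singularity $A_{n-1}$.
\end{example}

\begin{example}
Let $\Phi=x^n+zy^n$. Then $w\in\W_1$ and $w_e\in\A_f$, and we have $s=k_1=1$,
$m_e=d_{\Gamma'}=n$, $\Delta_e=n^2$ and $g_{\Gamma'}=0$. Blowing down
$v_{e,1,\pm}$ leaves a star with Euler number $0$ at the center and $-n$ at
each of $n$ leaves. For the Whitney umbrella, $n=2$, this is equivalent to one
vertex with Euler number $-4$.
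\end{example}

\section{Proofs}\label{s:proofs}

\begin{proof}[Proof of theorem \ref{thm:main}]
Choose $0<\epsilon\ll\delta\ll\rho\ll1$, in particular $\epsilon<\rho\delta/2$.
By lemma \ref{lem:rep}, we may replace $\partial F_\Phi$ by $M=\partial F$. On
$F$ we have $|f-\epsilon|\leq\rho|g|$, so $F$ is the subset of
$U\times\overline D_\rho$ given by $\Phi=\epsilon$. Write $F_1,F_2$ and
$M_1,M_2,M_e$ for the parts of $F$ and $M$ over the corresponding subsets of
$U$. Let $\xi$ be the field of lemma \ref{lem:field}. As $\xi(f/g)=0$ on $U_0$,
all complex multiples of $\xi$ are tangent to the cuts $\tau=2$ and $\tau=1/2$.
Set
\[
  Y=U_2\cap\{|g|=\delta\},\qquad Z=U_1\cap\{|f|=\epsilon\},\qquad
  \Sigma=U_1\cap\{f=\epsilon\}.
\]
We identify the parts of $M$ in (i)--(iii), and read off the graph in
(iv)--(vi).

\step{i}{The part over $U_1$.}
On $F_1$ we have $2\rho|g|\leq|f|\leq\epsilon+\rho|g|$, so $|g|<\delta$. Thus
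$M_1=F_1\cap\{|z|=\rho\}$. By lemma \ref{lem:field}, $\xi\Phi=f+z\,\xi g$ does
not vanish on $F_1$. The complex multiples of $\partial_z-(g/\xi\Phi)\,\xi$ are
tangent to $\Phi=\epsilon$ and to the cut, and they lift the constant vector
fields on $\overline D_\rho$. As $F_1$ is compact, integrating them along radii
gives
\[
  F_1\cong\Sigma\times\overline D_\rho,\qquad M_1\cong\Sigma\times S^1_\rho,
\]
preserving orientations, with $z$ as the second coordinate.

\step{ii}{The part over $U_2$.}
Here $g\neq0$, so $F_2$ is the subset of $U_2$ on which the function
$z=(\epsilon-f)/g$ satisfies $|z|\leq\rho$. Since $\xi g=g$ and
$|g|:U_2\to(0,\delta]$ is proper, the flow of $\xi$ identifies $U_2$ with
$Y\times(0,\delta]$. We have $|z|\leq\epsilon/\delta+\rho/2<\rho$ on $Y$,
whereas $|z|\geq\epsilon/|g|-\rho/2\to\infty$ as $|g|\to0$. Moreover,
\[
  \xi z=-z-(\xi f)/g,\qquad |(\xi f)/g|<\rho,
\]
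so $|z|$ has negative derivative along $\xi$ wherever $|z|\geq\rho$. Each
trajectory therefore crosses $|z|=\rho$ exactly once, transversally. Hence
\[
  F_2\cong Y\times[0,1],\qquad M_2=Y_+\amalg Y_-,
\]
where $Y_+=Y$ is oriented as in \ref{block:tube}, and the flow identifies $Y_-$
with $Y$, reversing the orientation.

\step{iii}{The part over $U_e$.}
Write $v=v_e$, $w=w_e$, $\alpha=m_w/m_e$ and $\beta=m_v/m_e$. Then
$f=\zeta^{m_e}$, where $\zeta=u_1^\beta u_2^\alpha$. By \eqref{eq:inverse}, and
since $\gcd(\alpha,\beta)=1$, the map
$(\zeta,|g|):(\C^*)^2\to\C^*\times\R_{>0}$ is the quotient by the free circle
action
\[
  t\cdot(u_1,u_2)=(t^\alpha u_1,t^{-\beta}u_2).
\]
Again $g\neq0$, so we can regard $M_e$ as a subset of $U_e$. It is the union of
two faces, on each of which $|g|$ is determined by $f$:
\begin{align*}
  \rho|g|&=|f-\epsilon|, & |f-\epsilon|&\leq\rho\delta, &
     &\tfrac12|f-\epsilon|\leq|f|\leq2|f-\epsilon|;\\
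  |g|&=\delta, & |f-\epsilon|&\leq\rho\delta, &
     &\tfrac12\rho\delta\leq|f|.
\end{align*}
In particular, $M_e$ is invariant under the action. On the first face, $f$
ranges over a disk with two round holes. These have diameters
$(-\epsilon,\epsilon/3)$ and $(2\epsilon/3,2\epsilon)$ on the real axis, so
only the first contains $0$. Thus $\zeta$ ranges over a disk with $1+m_e$
holes. The second face adds a collar along the outer boundary.

So $M_e$ is a circle bundle over a sphere with $m_e+2$ holes. Two boundary tori
have $\tau=1/2$. One is $T_e=Y_+\cap U_e$ and the other is its image in $Y_-$
under the flow, which stays in $U_e$. The remaining $m_e$ tori have $\tau=2$
and are components of $\partial\Sigma\times S^1_\rho$. The coordinate circles
$\mu_v,\mu_w$ of $u_1,u_2$ form a basis of $H_1(U_e)=H_1(T_e)$, in which the
fiber of $M_e$, oriented by the action, is
\[
  C_e=\alpha\mu_v-\beta\mu_w .
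\]

\step{iv}{The vertices $v_{w,\pm}$ and $v_{e,i,\pm}$.}
Apply \ref{block:tube} to the tube $|g|=\delta$. Outside the $Q_e$, the
condition $\tau\leq1/2$ selects the part near $K_2$, by lemma
\ref{lem:field}(i). Inside $Q_e$, it is an upper bound on $|u_2|$, by
\eqref{eq:inverse}. So $Y$ consists of the bundles $N_w$, $w\in\W_2$, joined
along the edges of $\Gamma$, and one further part for each cut edge $e$. If
$w_e\in\W_2$, this is a thickened torus leading from $N_{w_e}$ to $T_e$. If
$w_e$ is an arrowhead, it is a solid torus, given by $|u_1|=\mathrm{const}$ and
$|u_2|\leq\mathrm{const}$. In both cases, $\mu_{w_e}\cdot\mu_{v_e}=1$ on
$T_e\subset\partial Y$.

Apply lemma \ref{lem:cf} with $C_0=\mu_{w_e}$ and $C_1=\mu_{v_e}$, so that
$C_{s+1}=C_e$. Slice this part of $Y$ into $s$ layers along tori parallel to
$T_e$, number them towards $T_e$, and fiber the $i$th by circles of class
$C_i$. If $s=0$, absorb the part into $N_{w_e}$ instead. If $w_e$ is an
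arrowhead, then $s\geq1$ and the first layer is a solid torus, fibered over a
disk by $C_1$, in which $C_0=0$. Now \eqref{eq:tube} and the relations
\[
  C_i\cdot C_{i+1}=1,\qquad -k_iC_i+C_{i-1}+C_{i+1}=0
\]
are the conditions of \ref{block:plumbing} at the vertices $v_{w,+}$ and
$v_{e,i,+}$, with all edges positive.

Give $Y_-$ the same pieces, with all fibers reversed. Since the orientation of
each torus is reversed too, the edges inside $Y_-$ become negative. The edges
to the pieces $M_e$ remain positive, since $C_e$ is not reversed. Every term
$\sigma C_w$ in \eqref{eq:euler} is then unchanged, so the Euler numbers change
sign. This gives the vertices $v_{w,-}$ and $v_{e,i,-}$.

\step{v}{The components of $\Sigma$.}
The same description applies to $Z$, with $f$ and $g$ exchanged. It has one
component $Z'$ for each $\Gamma'$ in definition \ref{def:G}(i). If $\Gamma'$ is
a single arrowhead, with neighbour $w$, then $Z'$ is a solid torus on which
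$f=u_2^{m_w}$, and $\Sigma\cap Z'$ consists of $m_w=d_{\Gamma'}$ disks.

Otherwise, $Z'$ is, up to thickened tori, the union of the bundles $N_v$ for
$v\in\Gamma'\cap\W$. These have planar bases and are joined along a tree. So
$H_1(Z')$ is generated by the meridians of the curves in or adjacent to
$\Gamma'$, and $f_*H_1(Z')=d_{\Gamma'}\Z$. As $\xi f=f$, the flow of $i\xi$
makes $f:Z'\to S^1_\epsilon$ a fibration. By the homotopy sequence, its fiber
$\Sigma\cap Z'$ has $d_{\Gamma'}$ components, permuted cyclically by the
monodromy. Hence they have the same genus, and by (iii) each has
$m_e/d_{\Gamma'}$ boundary circles in $U_e$ for $e\in\hat\E(\Gamma')$. Since
$\Sigma$ meets $N_v$ in an $m_v$-fold covering of $E_v^\circ$ and the thickened
tori in annuli,
\[
  \chi(\Sigma\cap Z')=\sum_{v\in\Gamma'\cap\W}m_v(2-\hat\delta_v).
\]
The genus is therefore $g_{\Gamma'}$. The components of
$M_1=\Sigma\times S^1_\rho$ give the vertices $v_{\Gamma',j}$, with the stated
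genera and numbers of edges.

\step{vi}{The remaining signs and Euler numbers.}
Let $C$ be the fiber $S^1_\rho$ of $M_1$, and let $\gamma\subset U_e$ be an
oriented boundary circle of $\Sigma$. It is a component of
$\{f=\epsilon,\ |g|=\epsilon/2\rho\}$, so it is an orbit of the action in
(iii). The function $g$ has positive degree on $\gamma$, because it is
holomorphic on $\Sigma$ and $|g|$ is maximal along $\gamma$. On an oriented
orbit it has degree $\alpha l_{v_e}-\beta l_{w_e}=\Delta_e/m_e>0$. Hence
$\gamma=C_e$ in $H_1(U_e)$. On the other hand, $C$ maps to zero in $H_1(U_e)$,
since it bounds a disk in $\gamma\times\overline D_\rho$, which lies over
$U_e$.

It follows that $C_e=\gamma+nC$ on the torus $\gamma\times S^1_\rho$, where $n$
is the degree of $z$ on $C_e$. As $zg=\epsilon-f$ is a nonzero constant on
$C_e$, we get
\[
  C_e=\gamma-\frac{\Delta_e}{m_e}\,C .
\]
Thus $C\cdot C_e=C\cdot\gamma=-1$ on $\partial M_1$, and the edge is negative.
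The boundary circles of a component of $\Sigma$ have sum zero in homology, so
\eqref{eq:euler} gives $v_{\Gamma',j}$ the Euler number
\[
  -\sum_{e\in\hat\E(\Gamma')}\frac{m_e}{d_{\Gamma'}}\cdot\frac{\Delta_e}{m_e}
  =-b_{\Gamma'} .
\]
Finally, map the relation \eqref{eq:euler} for $M_e$ to $H_1(U_e)$. The terms
$C_s$ and $-C_s$ coming from $Y_+$ and $Y_-$ cancel, and those coming from
$M_1$ vanish. As $C_e\neq0$ in this free group, the vertex $v_{e,0}$ has Euler
number $0$.
\end{proof}

\begin{rem}
The multiplicities of $z$, which enter the proof in \cite{Sig17}, can be read
off afterwards on $M$. The degree of $z$ is $1$ on $C$ and $-\Delta_e/m_e$ on
$C_e$. On $Y_-$, the values of $f$ lie in a disk not containing $\epsilon$, so
$z$ has the same degree as $1/g$ on each fiber. The manifold $Y_+$ does not
depend on $\epsilon$, and on it $z\to-f/g$ as $\epsilon\to0$. So $z$ has the
same degree as $f/g$ on the fibers in the boundary tori of its pieces, and its
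zero set is homologous to $\sum_{a\in\A_f}m_a(E_a\cap Y)$.
\end{rem}

\end{document}
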